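\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rnd}[1]{\left\lfloor #1\right\rceil}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{The Maxwell--Dirac Equations in $3+1$ Dimensions\\
by Permutations of Automaton States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elze has represented a discretized Dirac equation in $1+1$ dimensions, with its
mass at the lattice scale, by permutations of Ising spins arranged on necklaces.
We show that the exact integer arithmetic of such models cannot produce a stable
massive particle. We then construct a finite, reversible necklace automaton for
the Dirac field in $3+1$ dimensions, with arbitrary mass, coupled to a dynamical
electromagnetic field. Local $\Z_N$ gauge invariance, charge conservation and the
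Gauss law hold exactly. We prove that single histories of the automaton converge
uniformly to smooth solutions of the Maxwell--Dirac equations, with an error
quadratic in the lattice spacing. The number of bits per site grows only
logarithmically with the resolution. The key ingredient is a permutation of counts
and phases that reproduces interference and conserves the total count. For static
external fields, the Dirac operator is shown to be the effective Hamiltonian of
the permutation on an explicit subspace.
\end{abstract}

\section{Introduction}

The {\it Cellular Automaton Interpretation of Quantum Mechanics}~\cite{tHooftBook}
assumes that a physical system is always in one definite ontological state, and
that a time step permutes these states. A basic test of this idea is whether local
permutations of bits can produce the relativistic field equations known from
experiment.

Elze~\cite{Elze2025}, continuing~\cite{Elze2024}, has proposed such an automaton
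for the Dirac equation in $1+1$ dimensions. An integer field value is stored as
the position of the only up spin on a closed chain of Ising spins, a
{\it necklace}. The mass term is performed by rotating one necklace by the amount
stored in another. The mass is set to one in lattice units, in order to keep the
values integer. Higher dimensions, the continuum limit, the effective Hamiltonian,
conservation laws and dynamical gauge fields are listed there as open problems.

Other approaches use statistical ensembles. Wetterich's probabilistic automata are
equivalent to fermionic field theories~\cite{Wetterich2022}. Topa~\cite{Topa} has
recently extended this construction to three space dimensions, with a tunable
mass. His Dirac cone belongs to a propagator averaged over random environment
bits, and he proves that in his class of models an isotropic cone forces this
propagator to be overdamped, unless one postselects.

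Here we keep a single deterministic history and the necklaces of~\cite{Elze2025},
and obtain the coupled Maxwell--Dirac equations in $3+1$ dimensions. It is well
known that a numerical integrator can be made exactly reversible by
rounding~\cite{EarnTremaine,LevesqueVerlet}. However, rounding the real and
imaginary parts of a spinor violates charge conservation and gauge invariance, on
which the coupling to the Maxwell field rests. We therefore store each amplitude
as a {\it count} and a {\it phase}, and show that interference can be performed on
these variables by a permutation which respects both laws.

As in~\cite{Elze2025}, the spinor is treated as a classical field; second
quantization is not attempted. The construction and the results are given in
Section~\ref{sec:results}. The estimates behind them are derived in
Appendix~\ref{app}.

\section{Results: A Gauge Invariant Automaton for the Dirac Field}
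\label{sec:results}

We begin by showing why the arithmetic of~\cite{Elze2025} has to be replaced.
Then we build the new automaton, and finally we identify its effective Hamiltonian
in external fields.

\subsection{The Limits of Exact Integer Arithmetic}\label{sec:nogo}

The automaton of~\cite{Elze2025} holds $2S$ integers in $[-S,S]$. It maps
neighboring pairs by $(s^L,s^R)\to(s^L-s^R,\,s^R+s^L)$ modulo $2S+1$ and then
moves the entries. As long as no entry wraps around its necklace, the sum of
squares doubles in each update. This sum is at most $2S^3$. Hence every nonzero
state wraps around within $1+\log_2(2S^3)$ updates, whereas a signal needs $S$
updates to cross the system.

No other choice of integer coefficients helps. Consider any translation invariant
linear rule of finite range with integer coefficients, in any dimension and with
finitely many components. On plane waves it acts by a matrix $G(z)$ of integer
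Laurent polynomials in $z_j=e^{ip_j}$. Suppose that no plane wave grows
exponentially. The polynomial $P(\lambda,z)=\det(\lambda-G(z))$ is monic in
$\lambda$, with all roots in $|\lambda|\le1$. By Jensen's formula, $\log|P|$ has
mean zero on the torus $|\lambda|=|z_j|=1$.

Boyd's theorem~\cite{Boyd} states that an integer Laurent polynomial with this
property is, up to sign, a monomial times a product of cyclotomic polynomials
evaluated at monomials. Since $P$ is monic, each cyclotomic factor involves
$\lambda$. On an analytic branch $\lambda(p)\neq0$, one factor vanishes
identically, so that some $\lambda^{r}z_1^{r_1}z_2^{r_2}\cdots$ with $r\neq0$ is
constant. Thus, {\it every frequency branch of a stable integer linear rule is an
affine function of momentum}. Neither a mass shell nor a cone in more than one
space dimension can occur. For rules that move a single bit, this is the
finite-ray theorem of~\cite{Topa}.

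\subsection{Constructing an Automaton from the Maxwell--Dirac Equations}

We set $\hbar=c=1$ and take the unit three-torus as space. The coupling constant
is absorbed by rescaling the fields. In the temporal gauge, the equations for
$u=(\psi,A,E)$ are
\begin{equation}\label{MD}
\begin{aligned}
\partial_t\psi&=-\sum_{j=1}^3\alpha_j(\partial_j-iA_j)\psi-im\beta\psi,\\
\partial_tA&=-E,\qquad
\partial_tE_j=(\curl\curl A)_j-\psi^\dagger\alpha_j\psi,
\end{aligned}
\end{equation}
with $\alpha_j=\sigma_x\otimes\sigma_j$,
$\beta=\mathrm{diag}(1,1,-1,-1)$ and any real $m$. They preserve the
{\it Gauss law}
\begin{equation}\label{Gauss}
\dv E=|\psi|^2-\bar\rho ,
\end{equation}
where the constant $\bar\rho$ is the neutralizing background needed on a torus.
With $B=\curl A$ as an additional unknown, Equations~(\ref{MD}) form a semilinear
symmetric hyperbolic system. Smooth initial data therefore have a smooth solution
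on some time interval~\cite{Kato}.

\subsubsection{Counts, Phases and Fluxes}

Let $L\ge2$ be even, and consider the periodic cubic lattice with $L^3$ sites. We
fix the lattice spacing $h$, the time step $T$, the necklace length $N$ and the
unit of density $q$ by
\begin{equation}\label{scales}
h=1/L,\qquad T=2h,\qquad N=L^{14},\qquad q=L^{-10}.
\end{equation}
The exponents have not been optimized. We write $\rnd{y}$ for the integer nearest
to $y$, with ties rounded up, and $[a]_N$ for the representative of $a\in\Z_N$ in
$[-N/2,N/2)$.

Each site $x$ carries four {\it counts} $\nu_b(x)\in\{0,\dots,N-1\}$ and four
{\it phases} $\theta_b(x)\in\Z_N$, $b=1,\dots,4$. Each link from $x$ to $x+he_j$
carries a {\it link phase} $a_j(x)\in\Z_N$ and a {\it flux} $k_j(x)\in\Z_N$. Every
one of these numbers is the position of the up spin on a necklace of $N$ spins. An
ontological state is a list of all these numbers, and it determines the fields
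\begin{equation}\label{read}
\psi_b=\sqrt{q\nu_b}\;e^{2\pi i\theta_b/N},\qquad
A_j=\frac{2\pi}{hN}[a_j]_N,\qquad
E_j=hq\,[k_j]_N,\qquad B=\frac{dA}{h}.
\end{equation}
Here $d$ is the oriented sum around a plaquette,
\[
(da)_i(x)=a_j(x)+a_l(x+he_j)-a_j(x+he_l)-a_l(x),\qquad (i,j,l)\ \text{cyclic}.
\]
The fields $A,E$ are located at link midpoints and $B$ at plaquette centers. Let
$d^{\,t}$ be the transpose of $d$, and let
$(\nabla\!\cdot k)(x)=\sum_j\big(k_j(x)-k_j(x-he_j)\big)$. Then
$\nabla\!\cdot d^{\,t}=0$, and $d$ annihilates lattice gradients.

A {\it gauge transformation}, with arbitrary $\chi(x)\in\Z_N$, is the permutation
\begin{equation}\label{gauge}
\theta_b(x)\to\theta_b(x)+\chi(x),\qquad
a_j(x)\to a_j(x)+\chi(x+he_j)-\chi(x).
\end{equation}

\subsubsection{Interference by Permutations}

In these variables, multiplication by a phase factor is a rotation of a necklace.
The difficulty lies in forming sums and differences of amplitudes. For two modes,
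write $\omega=(\nu_1,\theta_1,\nu_2,\theta_2)$ and
\[
z(\omega)=\begin{pmatrix}\sqrt{\nu_1}\,e^{2\pi i\theta_1/N}\\
\sqrt{\nu_2}\,e^{2\pi i\theta_2/N}\end{pmatrix},\qquad
R=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
We prove in Appendix~\ref{app:perm} that {\it there is a permutation $\hat R$ of
the two-mode states which conserves $\nu_1+\nu_2$, commutes with a common shift of
both phases, and satisfies}
\begin{equation}\label{table}
\big|z(\hat R^{\pm1}\omega)-R\,z(\omega)\big|\le4
\qquad\text{whenever }\nu_1+\nu_2<N.
\end{equation}
The error does not grow with the counts. This one table provides all the
interference that the automaton needs.

Indeed, the matrices $R_j=(\alpha_j+\beta)/\sqrt2$ are unitary, with
$R_j^2=\mathbf 1$ and $R_j\beta R_j=\alpha_j$. Each consists of two blocks
$\mathrm{diag}(1,\eta)\,R\,\mathrm{diag}(1,\bar\eta)$ acting on pairs of
components. The pairs and their factors $(b,b';\eta)$ are
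\[
j=1:\ (1,4;1),\,(2,3;1);\qquad
j=2:\ (1,4;i),\,(2,3;-i);\qquad
j=3:\ (1,3;1),\,(2,4;-1).
\]
Since $4$ divides $N$, multiplication by $\eta$ is an exact shift of a phase.
Replacing $R$ by $\hat R$ in both blocks, at every site, defines a permutation
$\hat R_j$. By Equation~(\ref{table}), $\hat R_j^{\pm1}$ acts on $\psi(x)$ as
$R_j$ up to an error
\begin{equation}\label{siteerr}
4\sqrt{2q}<6h^5 ,
\end{equation}
provided that $\sum_b\nu_b(x)<N$.

\subsubsection{The Update Rule}

The {\it transport} $\hat X_j$ moves the upper components forward and the lower
ones backward across every link from $x$ to $y=x+he_j$. The link records the net
count that has crossed it:
\begin{equation}\label{transport}
\begin{aligned}
\nu_b'(y)&=\nu_b(x), &\theta_b'(y)&=\theta_b(x)+a_j(x), &&b=1,2,\\
\nu_b'(x)&=\nu_b(y), &\theta_b'(x)&=\theta_b(y)-a_j(x), &&b=3,4,\\
k_j'(x)&=k_j(x)-F_j(x),\quad &F_j(x)&:=\nu_1(x)+\nu_2(x)-\nu_3(y)-\nu_4(y).
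\end{aligned}
\end{equation}
No rounding occurs here. The motion generated by $\alpha_j$ is then represented by
$\hat S_j:=\hat R_j^{-1}\hat X_j\hat R_j$.

The {\it mass} merely turns the phase necklaces at a constant rate:
\begin{equation}\label{mass}
\hat M:\quad\theta_b\to\theta_b-\beta_{bb}\rnd{hmN/\pi}.
\end{equation}
The free {\it electromagnetic field} is advanced by two conditional rotations,
\begin{equation}\label{maxwell}
\hat D:\quad a\to a-\rnd{\frac{L\,[k]_N}{8\pi}},\qquad\qquad
\hat K:\quad k\to k+d^{\,t}\rnd{\frac{\pi\,[da]_N}{L}}.
\end{equation}
In $\hat K$ the rounding is done on the plaquettes, before $d^{\,t}$ is applied,
so that only closed loops of flux are added.

Combining these pieces gives the {\it one-step update} for the time $T$:
\begin{equation}\label{U}
\hat U=\hat S_1\hat S_2\hat S_3\;\hat M\,(\hat D\hat K\hat D)^4\;
\hat S_3\hat S_2\hat S_1 .
\end{equation}
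Our main result consists of the following two statements about this automaton.

\medskip\noindent
{\bf (I) Exact laws.} {\it The map $\hat U$ is a translation invariant permutation
of the ontological states, with a range in lattice units that is independent of
$L$. It is a product of conditional exchanges of neighboring Ising spins. It
commutes with all gauge transformations~(\ref{gauge}). For every state, it
conserves the integer $Q=\sum_{x,b}\nu_b(x)$ and, at each site,}
\[
g(x)=(\nabla\!\cdot k)(x)-\sum_b\nu_b(x)\pmod N .
\]

\noindent
{\bf (II) Continuum limit.} {\it Let $u$ be any smooth solution of
Equations~(\ref{MD}) and~(\ref{Gauss}) for $0\le t\le t_*$. There are constants
$C$ and $L_0$ and, for every even $L\ge L_0$, an ontological state $\omega$ with
the following properties. For all $nT\le t_*$, the fields~(\ref{read}) of the
state $\hat U^n\omega$ satisfy
\begin{equation}\label{limit}
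\max|\psi_n-\psi(nT)|+\max|A_n-A(nT)|+\max|E_n-E(nT)|+\max|B_n-B(nT)|\le Ch^2,
\end{equation}
with maxima taken over the lattice. Moreover,
$\nabla\!\cdot[k]_N=\sum_b\nu_b-\bar\nu$ holds throughout as an identity between
integers, with a constant $\bar\nu$.}
\medskip

Statement (II) is proved in Appendices~\ref{app:cons}--\ref{app:init}. The proof
gives the estimate~(\ref{limit}) for {\it every} initial state whose fields are
within $O(h^2)$ of the initial data in the norm~(\ref{norm}).

Statement (I) can be checked factor by factor. The maps $\hat R_j$, $\hat M$ and
$\hat D$ are invertible gates on single sites or links, and $\hat K$ is a product
of commuting invertible gates on plaquettes. The transport consists of two layers
of gates. The first exchanges the upper components at $x$ with the lower ones at
$y$, updating the phases and $k_j(x)$ as in Equation~(\ref{transport}). The second
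exchanges upper and lower components on each site.

A gate on $r$ necklaces permutes the grid $\{0,\dots,N-1\}^r$. Since this grid is
connected, the gate is a product of transpositions of adjacent grid points. Such a
transposition exchanges two neighboring spins of one necklace, on the condition
that a specified spin is up on each of the other $r-1$.

Gauge invariance of $\hat R_j$ follows from that of $\hat R$. For $\hat X_j$, the
link phase converts $\chi(x)$ into $\chi(y)$ and vice versa. The remaining factors
add gauge invariant amounts to the variables. Finally, $\hat R_j$, $\hat M$ and
$\hat D$ change neither $k$ nor the count on a site, and $\hat K$ leaves
$\nabla\!\cdot k$ unchanged. Under $\hat X_j$, both $\sum_b\nu_b(x)$ and
$(\nabla\!\cdot k)(x)$ change by $F_j(x-he_j)-F_j(x)$. This is an exact continuity
equation, and the conservation of $Q$ and $g(x)$ follows.

\subsection{External Fields and the Effective Hamiltonian}\label{sec:ext}

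More can be said for the linear Dirac equation $i\partial_t\varphi=H_D\varphi$,
where
\[
H_D=\sum_j\alpha_j\big(-i\partial_j-A_j(x)\big)+\beta\,m(x)+V(x)
\]
has smooth, real, static coefficients. We omit $k$, $\hat D$ and $\hat K$, fix
$a_j(x)=\rnd{hNA_j(x+he_j/2)/2\pi}$, and let $\hat M$ subtract
$\rnd{hN(\beta_{bb}m(x)+V(x))/\pi}$ from $\theta_b(x)$. Denote by $\psi_\omega$
the spinor of the state $\omega$. We use the scalar product
$(\psi,\varphi)_h=h^3\sum_x\psi^\dagger\varphi$, in which smooth functions are
restricted to the lattice.

Let $W$ be the product~(\ref{U}), without $\hat D$ and $\hat K$, taken with the
exact matrices $R_j$ and unrounded phases. It is a unitary operator on lattice
spinors. If $Q<N$, charge conservation guarantees that the
estimate~(\ref{siteerr}) applies at all times. Each of the seven factors with
rounded phases adds an error of at most $\sqrt{qN}\,\pi/N<h^5$ per site. One
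update therefore deviates from $W$ by less than $(12\cdot6+7)h^5<80h^5$. By
unitarity, with $t=nT$,
\begin{equation}\label{track}
\|\psi_{\hat U^n\omega}-W^n\psi_\omega\|_h\le40\,t\,h^4 .
\end{equation}
For smooth $\varphi$, Appendix~\ref{app:cons} gives
$\|W^n\varphi-e^{-itH_D}\varphi\|_h\le Cth^2$, with $C$ independent of $t$ and
$L$. Hence, {\it for every state with $Q<N$ and for all times $t=nT\geq0$,}
\begin{equation}\label{alltimes}
\|\psi_{\hat U^n\omega}-e^{-itH_D}\varphi\|_h\le\|\psi_\omega-\varphi\|_h+Cth^2 .
\end{equation}
There is neither growth nor damping, since $\|\psi_\omega\|_h^2=h^3qQ$ is exactly
conserved. The case $A=V=0$, with constant mass, $\varphi=\varphi(x_1)$ and
$\varphi_2=\varphi_3=0$, is the continuum equation of~\cite{Elze2025} in another
spinor basis. It is now obtained for every mass.

The Hamiltonian of an automaton refers to the Hilbert space with orthonormal basis
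$|\omega\rangle$, on which $\hat U|\omega\rangle=|\hat U\omega\rangle$. Let
$\Omega$ be the invariant set of states with $Q=L^{13}$, that is, with
$\|\psi_\omega\|_h=1$. To a lattice spinor $\varphi$ we assign, linearly, the
vector
\begin{equation}\label{embed}
\mathcal I\varphi:=\frac{2L^{3/2}}{\sqrt{|\Omega|}}
\sum_{\omega\in\Omega}(\psi_\omega,\varphi)_h\,|\omega\rangle .
\end{equation}
Under the uniform distribution on $\Omega$, the phases are independent and
uniform, and each $|\psi_b(x)|^2$ has mean $qQ/(4L^3)=1/4$. The mean of
$|(\psi_\omega,\varphi)_h|^2$ is thus $h^3\|\varphi\|_h^2/4$, which shows that
$\mathcal I$ is an exact isometry.

Apart from the common prefactor, the coefficient of $|\hat U^n\omega\rangle$ in
$\hat U^n\mathcal I\varphi-\mathcal IW^n\varphi$ is
\[
(\psi_\omega,\varphi)_h-(\psi_{\hat U^n\omega},W^n\varphi)_h
=(W^n\psi_\omega-\psi_{\hat U^n\omega},W^n\varphi)_h .
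\]
By Equation~(\ref{track}), this vector has norm at most
$80\,t\,h^{5/2}\|\varphi\|_h$. We have proved the third result.

\medskip\noindent
{\bf (III) Effective Hamiltonian.} {\it The map~(\ref{embed}) embeds the lattice
spinors isometrically in the Hilbert space of the automaton. For every smooth
$\varphi$ there is a constant $C$ such that, for all even $L$ and all
$t=nT\ge0$,}
\begin{equation}\label{Heff}
\big\|\hat U^n\,\mathcal I\varphi-\mathcal I\,e^{-itH_D}\varphi\big\|\le Cth^2 .
\end{equation}

\section{Discussion}

The automaton~(\ref{U}) uses the same material as that of~\cite{Elze2025}:
necklaces with one up spin each, and conditional spin exchanges. It escapes the
obstruction of Section~\ref{sec:nogo} because its rule is not linear in the stored
integers. The superposition principle for the Dirac field appears only in the
limit, whereas gauge invariance and charge conservation hold at every lattice
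spacing.

Several ingredients are taken from earlier work. Splitting the Dirac evolution
into one-dimensional shifts is standard for quantum walks and quantum lattice
Boltzmann schemes~\cite{Succi,Iwo,ANF}. The link variables are those of lattice
gauge theory~\cite{KS}, the Maxwell step is Yee's~\cite{Yee}, and the symmetric
ordering is Strang's~\cite{Strang}. Updating the flux when a charge crosses a link
is the mechanism of the quantum cellular automata for
electrodynamics~\cite{ABF,Eon}. Splitting schemes for the classical Maxwell--Dirac
system are also known~\cite{Huang}. All these models evolve continuous amplitudes.
Rounded shears such as~(\ref{maxwell}) come from reversible integer
integrators~\cite{EarnTremaine,LevesqueVerlet}. The use of the marriage theorem to
approximate a measure preserving map by a permutation is due to Lax~\cite{Lax}.
Our step is to apply his argument on spheres of fixed count and modulo a common
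phase, which turns the whole scheme into a permutation with its gauge structure
intact.

Classical gauge invariant automata were introduced by Arrighi, Di~Molfetta and
Eon~\cite{ADE}. The difficulty of letting matter act as a source of the gauge
field in that framework is pointed out in~\cite{ACE}. Here the source acts on the
separate, gauge invariant variable $k$. We are not aware of an earlier
finite-state deterministic automaton with exact gauge invariance and a proven
Maxwell--Dirac limit.

The embedding~(\ref{embed}) follows Koopman's idea of letting classical dynamics
act on observables~\cite{Koopman}. Wetterich obtains a one-particle Schr\"odinger
equation in a related way from a continuous classical scalar
field~\cite{Wetterich2026}, and 't~Hooft obtains general effective Hamiltonians
from permutations by perturbation theory in the presence of fast
variables~\cite{tHooft2021}. Statement (III) provides a nonperturbative error
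bound for a local finite automaton. It concerns one subspace, and it does not
determine the remaining spectrum of $\hat U$.

As in~\cite{Elze2025}, and unlike in~\cite{Topa}, the cells grow with the lattice.
In binary notation, each of the $14$ necklaces per site holds about $14\log_2L$
bits. This order is optimal if the spinor is to be read from a bounded number of
cells with accuracy $O(h^2)$. Indeed, to approximate just the constant spinors
with $|\psi|\le1$, these cells must have at least of the order of $h^{-16}$
different states.

There are further limitations. The table $\hat R$ is defined by a finite matching
problem and is not given in closed form. Lorentz invariance and energy
conservation are obtained only in the limit. The convergence results concern
smooth solutions, and they say nothing about lattice-scale modes such as the
doublers of Dirac walks~\cite{GuptaShort}.

\section{Conclusions}

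We have constructed a deterministic automaton of Ising spins for the
Maxwell--Dirac equations in $3+1$ dimensions. It extends the necklace model
of~\cite{Elze2025} to three space dimensions, arbitrary mass and a dynamical gauge
field. Its gauge symmetry, charge conservation and Gauss law are exact, and its
single histories converge to smooth continuum solutions at second order. In static
external fields, the error bound grows only linearly in time, and the Dirac
operator is the effective Hamiltonian on an explicit subspace.

The following questions remain open:
\begin{itemize}
\item Can a second quantized field obeying the Pauli principle be obtained in a
similar way?
\item Can a conserved integer energy be included?
\item What replaces the group $\Z_N$ for non-Abelian gauge fields, given that
$SU(2)$ has no arbitrarily fine finite subgroups?
\item Can the fields be recovered as coarse-grained densities of a simple rule
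with a fixed number of spins per site?
\end{itemize}

\appendix
\section{Derivations}\label{app}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\subsection{The Interference Permutation}\label{app:perm}

On states with $\nu_1+\nu_2\ge N$, let $\hat R$ be the identity. Now fix $s<N$ and
consider the $(s+1)N^2$ states with $\nu_1+\nu_2=s$. To each of them we assign a
cell on the sphere $|w_1|^2+|w_2|^2=s+1$ in $\mathbb C^2$:
\[
\nu_1\le|w_1|^2<\nu_1+1,\qquad
\arg w_b\in\frac{2\pi}{N}\Big[\theta_b-\tfrac12,\,\theta_b+\tfrac12\Big),
\quad b=1,2 .
\]
On this cell, $\nu_2<|w_2|^2\le\nu_2+1$. Under the rotation invariant measure of
the sphere, $|w_1|^2$, $\arg w_1$ and $\arg w_2$ are independent and uniformly
distributed. The cells therefore have equal measure, and they partition the sphere
up to a null set. Since $N\ge64$, each point $w$ of the cell of $\omega$ satisfies
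\[
|w_b-z_b(\omega)|\le\big(\sqrt{\nu_b+1}-\sqrt{\nu_b}\big)+\frac{\pi\sqrt{\nu_b}}{N}
\le1+\frac{\pi}{\sqrt N}<\sqrt2 ,
\]
and hence $|w-z(\omega)|<2$.

Let $\gamma$ add $1$ to both phases. All its orbits have exactly $N$ elements. We
call the union of the cells of one orbit a {\it ring}; all rings have the same
measure. The unitary $R$ preserves the sphere and its measure, so that the image
of any $r$ rings meets at least $r$ rings. By Hall's marriage theorem, there is a
bijection $O\mapsto O'$ of the rings such that $R(O)$ meets $O'$.

For each $O$, choose $w\in O$ with $Rw\in O'$. Let $\omega$ and $\omega'$ label
the cells containing $w$ and $Rw$, and set
\[
\hat R(\gamma^l\omega):=\gamma^l\omega',\qquad l\in\Z_N .
\]
This is a permutation which conserves $s$ and commutes with $\gamma$. Moreover,
\[
|z(\omega')-Rz(\omega)|\le|z(\omega')-Rw|+|w-z(\omega)|<4 .
\]
Since $z(\gamma\omega)=e^{2\pi i/N}z(\omega)$, the same bound holds on the whole
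orbit. Applying the unitary $R=R^{-1}$ to the difference gives the bound for
$\hat R^{-1}$. This proves Equation~(\ref{table}).

\subsection{The Scheme without Rounding}\label{app:cons}

Omitting all rounding and all reduction modulo $N$, the factors of $\hat U$ become
maps of the fields, which we denote without hats. Let $\psi_\pm$ be the upper and
lower halves of the spinor. Then $X_j$ is given by
\begin{equation}\label{Xideal}
\begin{aligned}
\psi_\pm(x)&\to e^{\pm ihA_j(x\mp he_j/2)}\,\psi_\pm(x\mp he_j),\\
E_j(x)&\to E_j(x)-h\big(|\psi_+(x-he_j/2)|^2-|\psi_-(x+he_j/2)|^2\big),
\end{aligned}
\end{equation}
where the arguments are now the actual locations of the fields. Furthermore,
$S_j=R_jX_jR_j$ and, by Equations~(\ref{scales}) and~(\ref{read}),
\[
M:\ \psi\to e^{-2ihm\beta}\psi,\qquad
D:\ A\to A-\tfrac h4E,\qquad
K:\ E\to E+\tfrac h2\curl_h\curl_hA .
\]
In $\curl_h$, the derivative $\partial_jf(x)$ is replaced by the centered
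difference $\int_{-1/2}^{1/2}\partial_jf(x+she_j)\,ds$. On the lattice,
$\curl_h\curl_h=d^{\,t}d/h^2$. Let $\Phi_h$ be the product of these maps in the
order~(\ref{U}).

These formulas also define maps of smooth fields on the torus, for every real $h$.
They depend smoothly on $h$, and for $h=1/L$ they commute with restriction to the
lattice. Taylor's theorem gives
\begin{equation}\label{taylor}
\Phi_h(u)=u+2hf(u)+h^2f_2(u)+O(h^3),
\end{equation}
where $f$ and $f_2$ are polynomials in the fields, their conjugates and their
derivatives. The remainder is $O(h^3)$ in every $C^r$ norm, uniformly on families
of fields with bounded derivatives of each order.

The $h$-derivative of $S_j$ at $h=0$ contributes $-\alpha_j(\partial_j-iA_j)\psi$
to the spinor and $-\psi^\dagger\alpha_j\psi$ to $E_j$. Each $S_j$ occurs twice,
$M$ once, $D$ eight times and $K$ four times. Thus $f$ is the right-hand side of
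Equations~(\ref{MD}).

Direct substitution shows that each factor is inverted by $h\to-h$. The product is
palindromic, because $M$ commutes with $D$ and $K$. Therefore
$\Phi_{-h}(\Phi_h(u))=u$. Inserting Equation~(\ref{taylor}), the terms of order
$h^2$ give $f_2(u)=2f'(u)f(u)$, where $f'$ is the linearization of $f$. Along a
solution, this equals $2\partial_t^2u$. Consequently,
\begin{equation}\label{consistent}
\Phi_h(u(t))-u(t+2h)=O(h^3)\qquad\text{in every }C^r\text{ norm},
\end{equation}
uniformly for $0\le t\le t_*-2h$.

The same argument applies to the operator $W$ of Section~\ref{sec:ext}, with $A$
fixed and $M=e^{-2ih(\beta m+V)}$. Since $H_D$ is elliptic, the Sobolev norm of
order $r$ is equivalent to $\|\varphi\|+\|H_D^r\varphi\|$, which is conserved. All
derivatives of $e^{-itH_D}\varphi$ are thus bounded uniformly in time, and so is
the constant in Equation~(\ref{consistent}). Since $W$ is unitary, the errors of
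$n=t/2h$ steps add up to $\|W^n\varphi-e^{-itH_D}\varphi\|_h\le Cth^2$.

\subsection{Stability and Convergence}\label{app:conv}

For a lattice function
$v(x)=\sum_{p\in\Z_L^3}\tilde v(p)e^{2\pi ip\cdot x}$, define
$\|v\|_1=\sum_p|\tilde v(p)|$. Link and plaquette fields are here indexed by their
base site. This norm is submultiplicative. It is invariant under translations and
under unitary Fourier multipliers. By the Cauchy--Schwarz and Parseval relations,
\begin{equation}\label{wiener}
\max|v|\le\|v\|_1\le L^{3/2}\max|v| .
\end{equation}
The restriction of a smooth function $v$ to any translate of the lattice satisfies
$\|v\|_1\le C\|v\|_{C^2}$. Indeed, restriction only groups its Fourier
coefficients, up to phases, and in three dimensions their absolute sum is bounded
by a constant times the second Sobolev norm.

The symbol $\tilde d$ of $d$ is the cross product with the vector
$\xi_j=e^{2\pi ihp_j}-1$, so that $|\tilde d\tilde E|^2\le12|\tilde E|^2$. With
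$B=dA/h$, the quadratic form
\[
\mathcal E_p=|\tilde E|^2+|\tilde B|^2-\tfrac1{16}|\tilde d\tilde E|^2
\]
therefore lies between $\frac14(|\tilde E|^2+|\tilde B|^2)$ and
$|\tilde E|^2+|\tilde B|^2$. We use the norm
\begin{equation}\label{norm}
\|u\|_*=\|\psi\|_1+\|A\|_1+\sum_p\mathcal E_p^{1/2}.
\end{equation}
It controls the maxima of $\psi$, $A$, $E$ and $B$. For restrictions of smooth
fields, it is bounded by a constant times their $C^3$ norm.

{\it Stability.} The product $DKD$ acts on each Fourier mode by
\[
\tilde B_1=\tilde B-\tfrac14\tilde d\tilde E,\qquad
\tilde E'=\tilde E+w,\qquad
\tilde B'=\tilde B_1-\tfrac14\tilde d\tilde E',\qquad
w:=\tfrac12\tilde d^{\,\dagger}\tilde B_1 .
\]
Before this step,
$\mathcal E_p=|\tilde B_1|^2+|\tilde E|^2+\mathrm{Re}\,w^\dagger\tilde E$.
Afterwards,
$\mathcal E_p=|\tilde B_1|^2+|\tilde E'|^2-\mathrm{Re}\,w^\dagger\tilde E'$.
These two values are equal. Since $A$ changes by $-\frac h4(E+E')$, the linear map
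$DKD$ has norm at most $1+h$. The separate maps $D$ and $K$ are bounded uniformly
in $h$, and $R_j$ and $M$ are isometries.

Next, write $X_j(u)=X_j^0u+hG_j(u)$, where the isometry $X_j^0$ only shifts
$\psi_\pm$. By Equation~(\ref{Xideal}), $G_j$ has no $A$ component. It consists of
translates of $h^{-1}(e^{\pm ihA_j}-1)\psi_\pm$ and of $|\psi_\pm|^2$. The
exponential series gives
\[
\big\|h^{-1}(e^{\pm ihA_j}-e^{\pm ihA_j'})\big\|_1\le e^{h\rho}\|A_j-A_j'\|_1
\qquad\text{for }\|A_j\|_1,\|A_j'\|_1\le\rho .
\]
By submultiplicativity, $G_j$ is Lipschitz on each ball, uniformly in $h$. All
factors fix $u=0$, and so they map balls into balls of a radius independent of
$h$. Composing them, we obtain
\begin{equation}\label{stable}
\|\Phi_h(u)-\Phi_h(v)\|_*\le(1+C_\rho h)\|u-v\|_*
\qquad\text{for }\|u\|_*,\|v\|_*\le\rho .
\end{equation}

{\it Rounding.} Let the fields $u$ of an automaton state satisfy
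$\|u\|_*\le\rho$. Reduction modulo $N$ does not affect $[a]_N$, $[k]_N$ or the
identity $[da]_N=d[a]_N$, and the estimate~(\ref{siteerr}) applies, as long as
\begin{equation}\label{ranges}
|\psi|^2<L^4,\qquad|A_j|<\pi L,\qquad|E_j|<L^3/2,\qquad|B_j|<\pi L^2 .
\end{equation}
Within these ranges, $\hat X_j$ agrees exactly with $X_j$. The maps
$\hat R_j^{\pm1}$ and $\hat M$ cause errors of at most $6h^5$ in $\psi$. The map
$\hat D$ causes errors of at most $\pi h^{13}$ in $A_j$ and $4\pi h^{12}$ in
$B_j$, and $\hat K$ causes at most $2h^{11}$ in $E_j$. By
Equation~(\ref{wiener}), each of these errors is $O(h^{7/2})$ in the
norm~(\ref{norm}).

Now go through the $31$ factors of $\hat U$ in turn. A bounded input has a bounded
unrounded output. For large $L$, this output lies inside the
ranges~(\ref{ranges}), also after rounding. The true output thus differs from it
by $O(h^{7/2})$ and is bounded again. All factors are uniformly Lipschitz on
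bounded sets. Hence, for $L\ge L_0(\rho)$, the fields $u'$ after one update obey
\begin{equation}\label{rounding}
\|u'-\Phi_h(u)\|_*\le C_\rho h^{7/2}.
\end{equation}

{\it Convergence.} Let $u_n$ be the fields of $\hat U^n\omega$, let $v_n$ be the
restriction of $u(nT)$ to the lattice, and put $\epsilon_n=\|u_n-v_n\|_*$. Choose
$\rho\ge1+\|v_n\|_*$ for all $L$ and all $nT\le t_*$. As long as $\epsilon_n\le1$,
Equations~(\ref{consistent}), (\ref{stable}) and~(\ref{rounding}) give
\[
\epsilon_{n+1}\le(1+Ch)\epsilon_n+Ch^3,
\qquad\text{and hence}\qquad
\epsilon_n\le e^{Ct_*}(\epsilon_0+Ct_*h^2).
\]
If $\epsilon_0=O(h^2)$ and $L$ is large, this bound stays below $1$, so that it
holds by induction for all $nT\le t_*$. The centered difference $\curl_hA$ differs
from $\curl A$ by $O(h^2)$, and the estimate~(\ref{limit}) follows. Since no flux
wraps around, $\nabla\!\cdot[k]_N-\sum_b\nu_b$ is conserved as an integer at every
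site.

\subsection{Initial States Obeying the Gauss Law}\label{app:init}

It remains to find a state with $\epsilon_0=O(h^2)$ which satisfies the integer
Gauss law. Start with $\nu_b=\lfloor|\psi_b(0)|^2/q\rfloor$. Increase $\nu_1$ by
one on fewer than $L^3$ sites, so that $Q=L^3\bar\nu$ with an integer $\bar\nu$.
Choose $\theta_b$ and $a_j$ by rounding the initial phases and the initial vector
potential. The pointwise errors of $\psi$, $A$ and $dA/h$ are then $O(h^5)$.

Let $E^0$ be the restriction of $E(0)$ to the links, and define the residual
\[
\sigma=q\Big(\sum_b\nu_b-\bar\nu\Big)-h^{-1}\nabla\!\cdot E^0 .
\]
By Equations~(\ref{Gauss}) and~(\ref{wiener}), $\sigma$ differs from a constant by
$O(h^2)$ in the norm $\|\cdot\|_1$. Its mean vanishes, and so
$\|\sigma\|_1=O(h^2)$. For $p\neq0$ we have $|\xi|/h\ge2L\sin(\pi/L)\ge4$. We can
therefore solve $h^{-1}\nabla\!\cdot E^1=\sigma$ mode by mode, with
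$\|E^1\|_1\le\|\sigma\|_1/4$. The real flux $k^*=(E^0+E^1)/(hq)$ has the integer
divergence $\sum_b\nu_b-\bar\nu$.

We round $k^*$ by the usual argument for integer flows. No site meets exactly one
link with noninteger flux. If such links exist, they therefore contain a closed
loop. Add a circulation along this loop until the first of its links reaches an
integer, and repeat. The divergence never changes, and each flux stays between its
original floor and ceiling. The process ends with an integer flux $k$ such that
\[
\nabla\!\cdot k=\sum_b\nu_b-\bar\nu,\qquad |k_j-k_j^*|\le1 .
\]
This last step changes each $E_j$ by at most $h^{11}$. For large $L$, all
variables lie within the ranges~(\ref{ranges}), and Equation~(\ref{wiener}) gives
$\epsilon_0=O(h^2)$. This completes the proof of Statement (II).

\end{document}
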